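# The Waldhausen equivalence beyond 2-Segal objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergner, Osorno, Ozornova, Rovelli and Scheimbauer proved that the $S_\bullet$-construction is an equivalence from augmented stable double Segal objects to unital 2-Segal objects. We determine the largest subcategories on which their adjunction is an equivalence: the 2-Segal condition can be dropped, and unitality is necessary and sufficient. We then extend the equivalence to $d$-Segal objects for every $d$ by enlarging the augmentation, and determine exactly how large it must be. For $d\ge3$ and values in $n$-types, dimension $d+n-2$ is necessary and sufficient. Finally we answer a question of Ozornova and Rovelli. The $S_\bullet$-construction from semi-stable augmented double Segal spaces to lower 2-Segal spaces is not an equivalence, but it has a fully faithful left adjoint.

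## 1. Introduction

### 1.1 Previous results

Let $\Sigma$ be $\Delta\times\Delta$ with a new terminal object. Ordinal sum extends to a functor $p:\Sigma\to\Delta$. The path construction is $P=p^*$, and its right adjoint $S$ is the generalized Waldhausen construction. The main theorem of [BOORS2], extending the discrete case [BOORS1], says that $(P,S)$ is a Quillen equivalence between unital 2-Segal objects and augmented stable double Segal objects.

The following has been proved since.

- Feller, Garner, Kock, Proulx and Weber [FGKPW] showed that every 2-Segal space is unital. Walde [W] extended their argument and described all higher Segal conditions by cartesian cubes.
- Kock and Mikhail [KM] reproved the equivalence and extended it to simplicial maps. They use a larger indexing category with "abacus" operators, on which they also obtain an equivalence without Segal conditions. Their equivalence with $\Sigma$-presheaves concerns 2-Segal spaces.
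- Carawan [C] showed that the $S_\bullet$-construction of a category with cofibrations is lower 2-Segal but need not be 2-Segal. Ozornova and Rovelli [OR2, Question 1.23] ask whether $S_\bullet$ is an equivalence between semi-stable augmented double Segal spaces and lower 2-Segal spaces.

I know of no earlier extension of the theorem of [BOORS2] to $d$-Segal objects with $d\geq3$.

### 1.2 Definitions

Throughout, $\mathcal C$ is an $\infty$-category with finite limits. An *ordinal* $T$ is a nonempty finite linear order, and $\dim T=|T|-1$. For $c\in T$, let $T^c=T_{\le c}*T_{\ge c}$ be $T$ with $c$ doubled.

A *$V$-cube* is a functor on the poset of subsets $U$ of a finite set $V$. A map of $V$-cubes is *exact* if it is cartesian when viewed as a $(|V|+1)$-cube.

**Higher Segal objects.** Given $V\subset T$, call the elements of $V$ *marked*. An increasing sequence in $T$ is *alternating* if its terms are alternately marked and unmarked. Let $d\ge2$. A simplicial object $X$ is *$d$-Segal* if the $V$-cube $U\mapsto X(T\setminus U)$ is cartesian whenever $(T,V)$ has an alternating sequence with $d+2$ terms. Section 2 compares this with the usual definition.

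**Unitality.** Let $0\le r\le\infty$. Call $X$ *$r$-unital* if, for all $c\in T$ with $\dim T>r$, the degeneracy
$$s_c:X(T\setminus U)\to X(T^c\setminus U),\qquad U\subset T\setminus c,$$
is an exact map of cubes. Every $X$ is $\infty$-unital. By Lemma 3.2, $0$-unitality is the usual unitality condition of [DK, BOORS2], called stiffness in [GKT]: each degeneracy is a base change of $s_0:X_0\to X_1$ along the corresponding edge.

**The indexing category.** The category $\Sigma_r$ has two kinds of objects:

- *open* objects $(I|J)$, where $I$ and $J$ are ordinals;
- *pointed* objects $(T,c)$, where $c\in T$ and $\dim T\le r$.

The open objects span $\Delta\times\Delta$. Maps between pointed objects are pointed monotone maps. A map $(I|J)\to(T,c)$ is a pair of monotone maps $I\to T_{\le c}$, $J\to T_{\ge c}$. There are no maps from pointed to open objects.

Put $p(I|J)=I*J$ and $p(T,c)=T$. This gives an adjunction
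$$P=p^*:\operatorname{Fun}(\Delta^{op},\mathcal C)\rightleftarrows\operatorname{Fun}(\Sigma_r^{op},\mathcal C):p_*=S.$$
For $r=0$ we have $\Sigma_0=\Sigma$, and this is the adjunction of [BOORS2].

Extend a $\Sigma_r$-object $Y$ to $\Sigma_\infty$ by right Kan extension. Writing $\hat Y(T,c)=Y(T_{\le c}|T_{\ge c})$, the extension is the finite limit
$$Y(T,c)=\hat Y(T,c)\times_{\lim_R\hat Y(R,c)}\lim_R Y(R,c),\tag{1}$$
where $c\in R\subset T$ and $\dim R\le r$. For $r=0$ this is the object of grids whose lower left corner lies in the augmentation. There are natural maps
$$\lambda:Y(T,c)\to Y(T_{<c}|T_{\ge c})\quad(c\ne\min T),\qquad \rho:Y(T,c)\to Y(T_{\le c}|T_{>c})\quad(c\ne\max T).$$

Call $Y$ *$m$-augmented* if these are equivalences for $\dim T\le m$, and *fully augmented* if they always are. Call $Y$ *$d$-stable* if the $V$-cube $U\mapsto Y(I\setminus U|J\setminus U)$ is cartesian whenever $V\subset I*J$ contains neither $I$ nor $J$ and has an alternating sequence with $d+2$ terms.

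### 1.3 New results

**Theorem A.** *Let $0\le r\le\infty$.*

1. *The unit $X\to SPX$ is an equivalence if and only if $X$ is $r$-unital. The counit $PSY\to Y$ is an equivalence if and only if $Y$ is fully augmented. Thus $P$ and $S$ are inverse equivalences between these two classes.*
2. *No other augmentation of dimension at most $r$ does better. Let $\Sigma'$ be a small category containing $\Delta\times\Delta$ as a full subcategory, with no maps from the other objects into it. Let $p':\Sigma'\to\Delta$ extend ordinal sum and send the other objects to ordinals of dimension at most $r$. If $X$ is a simplicial space and $X\to p'_*p'^*X$ is an equivalence, then $X$ is $r$-unital.*

**Theorem B.** *Let $d\ge2$, $0\le r\le\infty$ and $m=\max(d-1,\ r+\lceil d/2\rceil)$. Then $P$ and $S$ restrict to inverse equivalences*
$$\{r\text{-unital }d\text{-Segal objects}\}\ \simeq\ \{m\text{-augmented }d\text{-stable }\Sigma_r\text{-objects}\}.$$

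The case $d=2$, $r=0$ is the theorem of [BOORS2]. We also find that its double Segal axiom follows from the other axioms (Corollary 4.2). Section 7 states Theorems A(1) and B as Quillen equivalences.

**Theorem C.** *Let $d\ge2$ and $n\ge0$.*

1. *A $d$-Segal object whose degeneracy maps are $(n-1)$-truncated is $(d+n-2)$-unital. This applies in particular if its values are $n$-truncated.*
2. *For $d\ge3$ there is a $d$-Segal object in $n$-types that is not $(d+n-3)$-unital.*

Hence Theorem B describes **all** $d$-Segal sets with $r=d-2$, **all** $d$-Segal objects in $n$-types with $r=d+n-2$, and all $d$-Segal spaces with $r=\infty$. For $d\ge3$, Theorems A(2) and C(2) show that none of these values can be lowered, however the augmentation is indexed.

For the last result take $r=0$. As in [OR2], *semi-stable* means that only one half of stability is imposed: a grid is determined by its first row and first column.

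**Theorem D.** *Suppose that $\mathcal C$ is cocomplete, that colimits are universal, and that sequential colimits commute with finite limits. Sets, spaces and all $\infty$-topoi are examples.*

1. *$S$ sends semi-stable augmented double Segal objects to lower 2-Segal objects, and this functor has a fully faithful left adjoint. In particular, every lower 2-Segal object is the $S_\bullet$-construction of a semi-stable augmented double Segal object.*
2. *For sets or spaces this functor is not conservative. So the answer to [OR2, Question 1.23] is no.*
3. *There is a finite 3-Segal set that is not equivalent to $SY$ for any double Segal $\Sigma$-space $Y$.*

Section 6 also identifies the image of the left adjoint, which gives a corrected form of the equivalence proposed in [OR2]. Part 3 shows that double Segal inputs to the original construction cannot account for all 3-Segal objects.

**Examples.** A simplicial set with injective Segal maps is unital: if the edge $\{i,i+1\}$ of $x$ is degenerate, then $x$ and $s_id_{i+1}x$ have the same spine. So the case $r=0$ already covers all partial groups, which are 2-Segal only when they are groups [HL].

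Poguntke's $k$-dimensional Waldhausen construction of an abelian category is $2k$-Segal [P]. Its degeneracies are fully faithful, being restrictions along localizations. So its simplicial groupoid is covered with $r=2k-2$.

**Sources of ideas.** The zigzag in Lemma 3.3 is a variant of the Artin–Mazur codiagonal [AM]; compare [OR1]. The case $r=\infty$ of Theorem A(1) is close in spirit to [KM]. Lemma 5.1 is a form of the retract argument of [FGKPW] and [W]. Theorem C(1) is a coskeletality statement about degeneracy maps; coskeletality of $d$-Segal sets themselves is due to Hackney [H].

## 2. Preliminaries

We use these standard facts.

- **(C1)** A $V$-cube is cartesian if, for some $V_0\subset V$, all its faces in the directions $V_0$ are cartesian. In particular it is cartesian if all its edges in one direction are equivalences.
- **(C2)** Exact maps are closed under composition and retracts. If $g$ and $gf$ are exact, so is $f$.
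- **(C3)** A map of cubes that is an equivalence at each $U\neq\emptyset$ is exact if and only if it is an equivalence at $\emptyset$.
- **(C4)** If $gf$ is $a$-truncated and $g$ is $(a+1)$-truncated, then $f$ is $a$-truncated. Here $a\ge-2$, and $(-2)$-truncated maps are the equivalences.

We also use that a finite union of subpresheaves of a presheaf of sets is the homotopy colimit of the diagram of their intersections.

**The usual higher Segal conditions.** By [W] and [P], in the formulation of [HL] and [H, §2], these are as follows. Consider subsets $V\subset T$ with $k+1$ elements, no two adjacent. The cube $U\mapsto X(T\setminus U)$ is required to be cartesian

- for all such $V$ (lower $(2k-1)$-Segal);
- when $\min T\notin V$ (lower $2k$-Segal);
- when $\max T\notin V$ (upper $2k$-Segal);
- when $\min T,\max T\notin V$ (upper $(2k+1)$-Segal).

An object is $d$-Segal if it is lower and upper $d$-Segal. Each $V$ occurring in these two conditions has an alternating sequence with $d+2$ terms. Conversely, given any $V$ with such a sequence, let $V_0$ be its set of marked terms. Every face in the directions $V_0$ is then one of the listed cubes. By (C1), the definition in §1.2 agrees with this one.

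Lower 1-Segal means Segal, and Segal objects are $d$-Segal for all $d\ge2$. We also use the path space criterion [DK, P]: $X$ is lower 2-Segal if and only if $\operatorname{Dec}_\bot X=X([0]*-)$ is Segal, and upper 2-Segal if and only if $\operatorname{Dec}_\top X=X(-*[0])$ is Segal.

**Reduction to spaces.** Embed $\mathcal C$ in its presheaf category. Formula (1) and Lemma 3.3 express the Kan extensions we use as finite limits, so they exist in $\mathcal C$. Limits, equivalences and truncatedness are detected by the functors $\operatorname{Map}(x,-)$. In Sections 3–5 we may therefore assume that $\mathcal C$ is the $\infty$-category of spaces.

## 3. Proof of Theorem A

For a presheaf $K$ on $\Sigma_r$ put $Y(K)=\operatorname{Map}(K,Y)$, so that $(SY)_k=Y(P\Delta^k)$. Call an element of $K$ an *open cell* or a *pointed cell* according to the object it lies over.

Let $h(T,c)\subset P\Delta^T$ be the restriction to $\Sigma_r$ of the presheaf represented by $(T,c)$. Then $Y(T,c)=Y(h(T,c))$. For nonempty $A,B\subset T$ with $\max A\le\min B$, let $\langle A|B\rangle\subset P\Delta^T$ be the subpresheaf represented by $(A|B)$.

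The open cells of $h(T,c)$ form $\langle T_{\le c}|T_{\ge c}\rangle$. Each pointed cell lies in some $h(R,c)$ with $\dim R\le r$. This proves (1).

**Lemma 3.1.** *If $V\subset T\setminus c$ and $|V|>r$, then the map of $V$-cubes $Y(T\setminus U,c)\to\hat Y(T\setminus U,c)$ is exact.*

*Proof.* The image in $T$ of a pointed cell of $h(T,c)$ consists of $c$ and at most $r$ other elements, so it misses some $v\in V$. Hence $h(T,c)$ is the union of its open part and $\bigcup_{v\in V}h(T\setminus v,c)$. These two intersect in the union of the open parts of the $h(T\setminus v,c)$. Mapping the resulting pushout into $Y$ gives the claim. ∎

For $Y=PX$ there is a natural map $u:X(T)\to(PX)(T,c)$. Its composite with $(PX)(T,c)\to X(T^c)$ is $s_c$. Also $\lambda u\simeq\mathrm{id}$ and $\rho u\simeq \mathrm{id}$ whenever these maps are defined.

**Lemma 3.2.** *$X$ is $r$-unital if and only if all the maps $u$ are equivalences.*

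*Proof.* For $\dim T\le r$ the map $u$ is the identity. For $\dim T>r$, Lemma 3.1 and (C2) show that $s_c$ is an exact map of $(T\setminus c)$-cubes if and only if $u$ is. Now use (C3) and induction on $\dim T$. ∎

For $r=0$ the map $u$ is $X(T)\to X(T^c)\times_{X_1}X_0$, so we recover the usual unitality condition.

**Lemma 3.3.** *Put $Z_i=Y([k],i)$ and $E_i=Y([0,i]\,|\,[i+1,k])$. Then $(SY)_k$ is the limit of*
$$Z_0\xrightarrow{\rho}E_0\xleftarrow{\lambda}Z_1\xrightarrow{\rho}E_1\xleftarrow{\lambda}\cdots\xrightarrow{\rho}E_{k-1}\xleftarrow{\lambda}Z_k.\tag{2}$$
*The components of the counit are the projections to the $E_i$ and, for $k\le r$, to the $Z_i$.*

*Proof.* Diagram (2) is obtained by mapping into $Y$ the zigzag formed by the subpresheaves $h([k],i)$ and $\langle[0,i]|[i+1,k]\rangle$ of $P\Delta^k$.

For an open cell $f:I*J\to[k]$, put $a=\max f(I)$ and $b=\min f(J)$. For a pointed cell, let $a=b$ be the image of the base point. The cell lies in $h([k],i)$ exactly when $a\le i\le b$. It lies in $\langle[0,i]|[i+1,k]\rangle$ exactly when $a\le i<b$.

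So the terms containing a given cell form a nonempty connected subzigzag, which is contractible. Hence $P\Delta^k$ is the homotopy colimit of the zigzag. The counit at an object $\sigma$ is restriction to the cell $\mathrm{id}_{p\sigma}$, which gives the last statement. ∎

*Proof of Theorem A(1).* If $Y$ is fully augmented, all maps in (2) are equivalences. Then so are all projections from the limit, and hence so is the counit.

If $X$ is $r$-unital, each $u$ is an equivalence, and so are its left inverses $\lambda$ and $\rho$. Thus $PX$ is fully augmented. The unit $\eta$ satisfies $\mathrm{pr}_{Z_i}\circ\eta_k=u$, so it is an equivalence.

Conversely, suppose $\eta$ is an equivalence. For $Y=PX$ every map in (2) has a section, namely $u$. The projection $\mathrm{pr}_{Z_i}$ is a composite of base changes of these maps, so it has a section. Therefore $u=\mathrm{pr}_{Z_i}\circ\eta_k$ has a right inverse. For $k\ge1$ it also has a left inverse, and for $k=0$ it is the identity. By Lemma 3.2, $X$ is $r$-unital.

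Finally, suppose the counit at $Y$ is an equivalence. By the triangle identity the unit at $SY$ is an equivalence. So $SY$ is $r$-unital, and $Y\simeq PSY$ is fully augmented. ∎

*Proof of Theorem A(2).* Let $\operatorname{Dec}$ denote restriction along ordinal sum. Let $QX$ be the simplicial space with $(QX)_k=\operatorname{Map}(\operatorname{Dec}\Delta^k,\operatorname{Dec}X)$.

For a simplicial set $K$, let $O(K)\subset p'^*K$ consist of the cells over $\Delta\times\Delta$. By the hypothesis on $\Sigma'$, this is a subpresheaf and is the left Kan extension of $\operatorname{Dec}K$. So $\operatorname{Map}(O(K),p'^*X)=\operatorname{Map}(K,QX)$, and the canonical map $X\to QX$ factors through $p'_*p'^*X$.

For $k>r$ we have
$$p'^*\Delta^k=O(\Delta^k)\cup p'^*\partial\Delta^k,$$
and the intersection is $O(\partial\Delta^k)$. Hence $p'_*p'^*X\to QX$ is right orthogonal to $\partial\Delta^k\to\Delta^k$ for all $k>r$. By hypothesis, so is $X\to QX$. Taking $\Sigma'=\Sigma_r$ shows that so is $SPX\to QX$. By cancellation, so is $\eta:X\to SPX$.

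For $k\le r$ all maps in (2) for $PX$ are identities, so $\eta_k$ is an equivalence. Orthogonality and induction on $k$ now show that $\eta$ is an equivalence. By part 1, $X$ is $r$-unital. ∎

## 4. Proof of Theorem B

First, $X$ is $d$-Segal if and only if $PX$ is $d$-stable. One direction is immediate. For the other, an alternating sequence with $d+2\ge4$ terms has two unmarked terms. Cutting $T$ between them writes $T=I*J$ with neither $I$ nor $J$ contained in $V$.

By Theorem A(1), it remains to show that an $m$-augmented $d$-stable object $Y$ is fully augmented. We may assume $r<\infty$. We treat $\lambda$ by induction on $\dim T$. The case of $\rho$ follows by reversing orders.

Let $\dim T>m$ and $c\ne\min T$. Let $b$ be the predecessor of $c$, and let $c_-<c_+$ be the two copies of $c$ in $T^c$. Since $|T^c|\ge d+2$, we can choose $d+2$ consecutive elements of $T^c$ that include $b,c_-,c_+$. Mark them alternately, with $c_-$ marked, and mark all other elements of $T^c$.

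The marked set has the form $V\cup\{c_-\}$ with $V\subset T\setminus c$. At most $\lceil d/2\rceil+1$ elements are unmarked, and one of them is $c_+$. Hence
$$|V|\ge\dim T-\lceil d/2\rceil>r.$$

Consider the maps of $V$-cubes
$$Y(T\setminus U,c)\to\hat Y(T\setminus U,c)\to Y(T_{<c}\setminus U\,|\,T_{\ge c}\setminus U).$$
The first is exact by Lemma 3.1. The second deletes $c_-$. It is exact by $d$-stability, which applies because $b$ and $c_+$ are unmarked. The composite is $\lambda$, which by induction is an equivalence for $U\ne\emptyset$. By (C3) it is an equivalence for $U=\emptyset$. ∎

### Comparison with [BOORS2]

Let $r=0$, and write $Y_{q,\ell}=Y([q]|[\ell])$ and $Y_{-1}=Y([0],0)$. The *rows* of $Y$ are the $Y_{q,\bullet}$ and its *columns* are the $Y_{\bullet,\ell}$. The axioms of [BOORS2] read as follows.

- $Y$ is *double Segal* if its rows and columns are Segal.
- $Y$ is *semi-stable* if the maps $Y_{q,\ell}\to Y_{q,0}\times_{Y_{0,0}}Y_{0,\ell}$ given by initial vertices are equivalences for all $q,\ell$. It is *stable* if the same also holds for final vertices.
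- $Y$ is *augmented* if $\lambda$ is an equivalence whenever $c=\max T$, and $\rho$ is an equivalence whenever $c=\min T$.

**Lemma 4.1.** *(a) If $Y$ is semi-stable and augmented, all maps $\lambda$ are equivalences. (b) $PX$ is semi-stable if and only if $X$ is lower 2-Segal.*

*Proof.* (a) By semi-stability, the map $Y_{q,\ell}\to Y_{q-1,\ell}$ deleting the last vertex of $[q]$ is a base change of $Y_{q,0}\to Y_{q-1,0}$. So $\lambda:Y_{q,\ell}\times_{Y_{0,0}}Y_{-1}\to Y_{q-1,\ell}$ is a base change of the corresponding map for $\ell=0$, which is an equivalence.

(b) With $j=q+1$ and $k=q+1+\ell$, the condition is
$$X([0,k])\simeq X([0,j])\times_{X(\{0,j\})}X(\{0\}\cup[j,k]).$$
This is the Segal condition for $\operatorname{Dec}_\bot X$. ∎

**Corollary 4.2.** *The following are equivalent for a $\Sigma$-object $Y$.*

1. *$Y$ is an augmented stable double Segal object.*
2. *$Y$ is augmented and stable.*
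3. *$Y\simeq PX$ for a unital 2-Segal object $X$.*
4. *$Y$ is 1-augmented and 2-stable.*

*Proof.* Theorem B gives 3 ⇔ 4, and 1 ⇒ 2 is trivial.

Assume 2. By Lemma 4.1(a) and its mirror image, $Y$ is fully augmented. So $Y\simeq PX$ with $X$ unital. By Lemma 4.1(b) and its mirror image, $X$ is 2-Segal.

Assume 3. Then $Y$ is augmented by Theorem A, and stable by Lemma 4.1(b) and its mirror image. Applying 2-stability to $V=\{\min J,\max J\}$ with $|J|\ge3$ shows that the rows are Segal. The columns are treated in the same way. ∎

## 5. Proof of Theorem C

### 5.1 The upper bound

Let $X$ be $d$-Segal and fix $c\in T$. For $V\subset T\setminus c$, let
$$\mu(T,V):X(T)\to X(T^c)\times_{\lim X(T^c\setminus U)}\lim X(T\setminus U)$$
be the comparison map, with limits over $\emptyset\ne U\subset V$. It is an equivalence exactly when $s_c$ is an exact map of $V$-cubes.

**Lemma 5.1.** *If $(T,V)$ has an alternating sequence with $d$ terms, one of which is $c$, then $\mu(T,V)$ is an equivalence.*

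*Proof.* Let $E_j$ be the $V$-cube whose value at $U$ is $X$ evaluated on $T\setminus U$ with $c$ replaced by $[j]$. Then $E_\bullet$ is a simplicial object in $V$-cubes. We must show that $s_0:E_0\to E_1$ is exact.

Replace $c$ by three points and mark the middle one. This lengthens the alternating sequence to $d+2$ terms, so $d_1:E_2\to E_1$ is exact. By (C2), its section $s_0:E_1\to E_2$ is exact.

The map $s_0:E_0\to E_1$ is a retract of $s_0:E_1\to E_2$. The inclusion is $(s_0,s_1)$ and the retraction is $(d_1,d_2)$, by the identities $s_1s_0=s_0s_0$ and $d_2s_0=s_0d_1$. Apply (C2) again. ∎

For $d=2$ this recovers the theorem that 2-Segal objects are unital [FGKPW].

Now suppose the degeneracies of $X$ are $(n-1)$-truncated. This holds if the values of $X$ are $n$-truncated, by (C4) applied to $d_is_i=\mathrm{id}$. We need two observations.

**(i)** *Every $\mu(T,V)$ is $(n-1)$-truncated.* The projection from its target to $X(T^c)$ is a base change of a limit of degeneracies, so it is $(n-1)$-truncated. Its composite with $\mu(T,V)$ is $s_c$. Apply (C4).

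**(ii)** *For $w\in V$ we have $\mu(T,V\setminus w)=g\circ\mu(T,V)$, where $g$ is a base change of $\mu(T\setminus w,V\setminus w)$.* This is the usual decomposition of the limit of a punctured cube along the direction $w$.

Call $(T,V)$ *adapted* if there is an interval $B\subset T$ containing $c$ such that the marking alternates along $B$ and every element outside $B$ is marked. Put
$$a(N)=\max(-2,\ n+d-2-N).$$

**Claim.** *If $(T,V)$ is adapted, then $\mu(T,V)$ is $a(|T|)$-truncated.*

If $|T|\le d-1$, this follows from (i). That includes the case $V=\emptyset$, in which $T=\{c\}$. We induct on $|V|$, and assume $|T|\ge d$.

Choose $B$ maximal. If $|B|\ge d$, Lemma 5.1 applies. Otherwise pick $w\notin B$ adjacent to $B$. Then $w$ is marked, and by maximality so is its neighbour in $B$. Therefore $(T,V\setminus w)$ is adapted with interval $B\cup w$. Also $(T\setminus w,V\setminus w)$ is adapted with interval $B$.

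By induction and (ii), $g\circ\mu(T,V)$ is $a(|T|)$-truncated and $g$ is $a(|T|-1)$-truncated. Since $a(|T|-1)\le a(|T|)+1$, the claim follows from (C4).

The pair $(T,T\setminus c)$ is adapted with $B=\{c\}$. If $\dim T>d+n-2$, then $a(|T|)=-2$. This proves Theorem C(1). ∎

### 5.2 Sharpness

Let $e=d-2\ge1$, and let $M=K(\mathbb Z/2,n)$, modelled as a simplicial abelian group. Let $N$ be its nerve, so that $N(R)=M^{\dim R}$, and put $N(\emptyset)=*$.

Call a monotone map $f:T\to[e]$ *full* if its image contains $0,\dots,e-1$. Define
$$X(T)=\coprod_{f:T\to[e]}G(f),\qquad G(f)=\begin{cases}N(f^{-1}(e))&f\text{ full},\\ *&\text{otherwise.}\end{cases}$$
Let $\theta:T'\to T$ be monotone. If $f\theta$ is full, so is $f$, and $G(f)\to G(f\theta)$ is the restriction map of $N$. Otherwise it is the unique map. This makes $X$ a simplicial $n$-type over $\Delta^e$.

Since $\Delta^e$ is Segal, the cubes considered below are cartesian for $\Delta^e$. So for $X$ they can be tested on the fibres over each $f$.

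**$X$ is $d$-Segal.** Let $(T,V)$ have an alternating sequence with $e+4$ terms, and fix $f:T\to[e]$.

Suppose some $f^{-1}(j)$ with $j<e$ contains a marked element $v$ and an unmarked element. Deleting $v$ then changes neither fullness nor $f^{-1}(e)$. All edges in the direction $v$ are equivalences, so the cube of fibres is cartesian.

Otherwise each $f^{-1}(j)$ with $j<e$ contains at most one term of the sequence. So $f^{-1}(e)$ contains four consecutive terms. Among them are $v<w<v'$ with $v,v'$ marked and $w$ unmarked. Each face in the directions $\{v,v'\}$ is either constant at $*$ or a lower 1-Segal square for $N$. By (C1) the cube is cartesian.

**$X$ is not $(d+n-3)$-unital.** Choose $f:T\to[e]$ such that $A=f^{-1}(0)$ has $n+1$ elements and every other fibre has one. Then $\dim T=d+n-2$. Let $c=\max T$.

On the fibres over $f$, the map $s_c$ goes from the constant $(T\setminus c)$-cube $*$ to the cube with value $M$ for $U\subsetneq A$ and value $*$ elsewhere. The nonempty proper subsets of $A$ form a poset with realization $S^{n-1}$, where $S^{-1}=\emptyset$. So the punctured limit of the second cube is $M^{S^{n-1}}$. Over $f$, the map $\mu(T,T\setminus c)$ is therefore
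$$*\to\operatorname{fib}\big(M\to M^{S^{n-1}}\big)\simeq\Omega^nM\simeq\mathbb Z/2.$$
This is not an equivalence, which proves Theorem C(2). ∎

The simplices $\Delta^k$ are $d$-Segal sets. If a functor $p'^*$ as in Theorem A(2) is fully faithful on $d$-Segal $n$-types, then the unit at this $X$ is an equivalence. Hence $r\ge d+n-2$, as asserted in the introduction.

## 6. Proof of Theorem D

In this section $r=0$ and $\mathcal C$ is as in Theorem D. For a lower 2-Segal object $X$, the columns of $PX$ need not be Segal. We show that making them Segal freely gives the required object.

### 6.1 Freely imposing the Segal condition

A map $E\to B$ of simplicial objects is a *left fibration* if the initial vertex maps induce equivalences $E_q\simeq B_q\times_{B_0}E_0$.

For $k\ge2$ put $\Lambda_k=\Delta^{[0,k-1]}\cup\Delta^{[1,k]}$. A simplicial object $Z$ is Segal exactly when all the maps $Z_k\to Z(\Lambda_k)$ are equivalences. For a left fibration we have
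$$E(\Lambda_k)\simeq E([0,k-1])\times_{B([1,k-1])}B([1,k])\simeq E_0\times_{B_0}B(\Lambda_k).\tag{3}$$
In particular, if $B$ is Segal then so is $E$.

For spaces, the next lemma can also be read off from the necklace formula of Barkan and Steinebrunner [BS]. We give a direct proof.

**Lemma 6.1.** *The inclusion of Segal objects into simplicial objects has a left adjoint $L$. The map $Z_0\to(LZ)_0$ is an equivalence, and $L$ preserves left fibrations.*

*Proof.* Form $Z\to Z^+$ by attaching, for all $k\geq 2$, the pushout-products
$$\big(\Lambda_k\otimes Z(\Lambda_k)\big)\amalg_{\Lambda_k\otimes Z_k}\big(\Delta^k\otimes Z_k\big)\longrightarrow\Delta^k\otimes Z(\Lambda_k)$$
along the evaluation maps to $Z$. Mapping into a Segal object inverts $Z\to Z^+$.

By construction, the square from $Z_k\to Z(\Lambda_k)$ to $Z^+_k\to Z^+(\Lambda_k)$ has a diagonal filler. Since sequential colimits commute with finite limits, the colimit of $Z\to Z^+\to Z^{++}\to\cdots$ is Segal. It is therefore $LZ$.

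In degree $q$ we have a pushout
$$Z^+_q=Z_q\amalg_{\coprod Z_k}\coprod Z(\Lambda_k),$$
with coproducts over the pairs $(k,\alpha)$ such that $\alpha\in\Delta^k_q\setminus(\Lambda_k)_q$. Each such $\alpha$ has $\alpha(0)=0$ and $\alpha(q)=k$. It follows that $Z^+_0=Z_0$. It also follows that the initial vertex map $Z^+_q\to Z_0$ restricts on each summand to evaluation at the vertex $0$.

Let $E\to B$ be a left fibration. By (3), each term of this pushout for $E$ is the base change along $E_0\to B_0$ of the corresponding term for $B$. By universality of colimits, $E^+\to B^+$ is a left fibration. For the same reason, so is $LE\to LB$. ∎

**Lemma 6.2.** *Let $X$ be any simplicial object and let $E=L\operatorname{Dec}_\top X$, so that $E_0=X_1$. Form $E_1\times_{E_0}X_0$ using the target map and $s_0$. Then the source map $E_1\times_{E_0}X_0\to E_0$ is an equivalence.*

*Proof.* Let $D=\operatorname{Dec}_\top X$, and let $A$ be the constant simplicial object on $X_0$. The last vertex and the total degeneracy give maps $\pi:D\to A$ and $t:A\to D$ with $\pi t\simeq\mathrm{id}$.

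For $\beta:[q]\to[1]$, consider the endomorphism of $[q]*[0]$ that fixes $\beta^{-1}(0)$ and sends everything else to the last point. These endomorphisms are natural in $\beta$. They define a simplicial homotopy $H:D\to D^{\Delta^1}$ from $\mathrm{id}$ to $t\pi$, which is constant on $t$.

Both $A$ and $E^{\Delta^1}$ are Segal, the latter because Segal spaces are closed under exponentiation [R]. So $\pi$ and $H$ extend to $E$ with the same properties.

Applying $\operatorname{Map}(x,-)$, we may now assume that $E$ is a Segal space. For $v\in E_0$ and $a\in X_0$, consider the map
$$\varphi:\operatorname{Map}_E(v,ta)\to\operatorname{Map}_A(\pi v,a)$$
induced by $\pi$. In the other direction, put $\psi(g)=t(g)\circ H_v$. Then
$$\psi\varphi(f)\simeq H_{ta}\circ f,\qquad\varphi\psi(g)\simeq g\circ\pi(H_v).$$
The arrow $H_{ta}$ is an identity, and all arrows of $A$ are invertible. So $\varphi$ is an equivalence.

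Letting $a$ vary identifies the fibre of the source map over $v$ with the space of paths in $X_0$ starting at $\pi v$. That space is contractible. ∎

### 6.2 Proof of Theorem D(1)

Let $Y$ be a semi-stable augmented double Segal object. All maps $\lambda$ in (2) are equivalences by Lemma 4.1, so $(SY)_k\simeq Z_0$. For $k\ge1$, the augmentation axiom gives $Z_0\simeq E_0=Y_{0,k-1}$. We conclude:
$$PSY\to Y\text{ is an equivalence on row }0\text{ and in degree }-1.\tag{4}$$
In particular $\operatorname{Dec}_\bot SY\simeq Y_{0,\bullet}$ is Segal, so $SY$ is lower 2-Segal.

Now let $X$ be lower 2-Segal. Define $FX$ by applying $L$ to every column of $PX$ and keeping $(FX)_{-1}=X_0$. If $Y$ has Segal columns, then
$$\operatorname{Map}(FX,Y)\simeq\operatorname{Map}(PX,Y)\simeq\operatorname{Map}(X,SY).$$
To see that $F$ is the required left adjoint, we check the axioms for $FX$.

*Semi-stability.* This axiom says that each initial vertex map $Y_{\bullet,\ell}\to Y_{\bullet,0}$ is a left fibration. It holds for $PX$ by Lemma 4.1, and hence for $FX$ by Lemma 6.1.

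*Double Segal.* The columns are Segal by construction. By Lemma 6.1, row $0$ is still $\operatorname{Dec}_\bot X$, which is Segal. Semi-stability also says that every row is a left fibration over row $0$. So every row is Segal by (3).

*Augmentation.* Lemma 6.2 gives the condition on $\lambda$ for $\dim T=1$. Its mirror image gives the condition on $\rho$ for $\dim T=1$, because $L\operatorname{Dec}_\bot X=\operatorname{Dec}_\bot X$. By the Segal conditions, the maps required for larger $T$ are base changes of these two.

It remains to show that the unit $X\to SFX$ is an equivalence. The composite $PX\to PSFX\to FX$ is the canonical map, which is an equivalence on row $0$ and in degree $-1$. By (4), the same holds for $PX\to PSFX$. These components are exactly the maps $X_k\to(SFX)_k$ for $k\ge0$. Hence $F$ is fully faithful. ∎

**Corollary 6.3.** *$F$ and $S$ are inverse equivalences between lower 2-Segal objects and those semi-stable augmented double Segal objects $Y$ for which $L\operatorname{Dec}_\top SY\to Y_{\bullet,0}$ is an equivalence.*

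*Proof.* The counit $FSY\to Y$ is a map of semi-stable objects. By (4) it is an equivalence on row $0$ and in degree $-1$. So it is an equivalence exactly when it is one on column $0$. ∎

The condition says that the vertical category of $Y$ is presented by the quotient maps that occur in $SY$.

### 6.3 Proof of Theorem D(2)

Define double categories $Y'\subset Y$ with objects $0,a,b$ and augmentation $\{0\}$.

- In both, the nonidentity horizontal arrows are $0\rightarrowtail a$ and $0\rightarrowtail b$.
- The vertical category of $Y'$ is the poset $a\twoheadrightarrow0\twoheadleftarrow b$.
- The vertical category of $Y$ is the chain $a\twoheadrightarrow b\twoheadrightarrow0$.
- In both, the only squares are identity squares on horizontal or vertical arrows.

The object $0$ is horizontally initial and vertically terminal. If a horizontal and a vertical arrow have the same source, one of them is an identity. So every such span has a unique filling square, and it follows that a grid is uniquely determined by an arbitrary compatible choice of first row and first column. Thus the nerves of $Y'$ and $Y$ are semi-stable augmented double Segal sets.

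They agree on row $0$ and in degree $-1$. By (4), $SY'\to SY$ is an equivalence, although $Y'\to Y$ is not. ∎

The objects $Y'$, $Y$ and $FX$ satisfy both augmentation axioms. So the negative answer and the realization of all lower 2-Segal spaces remain valid if "semi-stable augmented" is taken to require only one of them.

### 6.4 Proof of Theorem D(3)

We first find a property shared by all $S_\bullet$-constructions of double Segal spaces.

**Lemma 6.4.** *Let $Y$ be a double Segal $\Sigma$-space and $X=SY$. The counit induces a pullback square*
$$\begin{array}{ccc}X(0123)&\longrightarrow&Y(01|23)\\ \downarrow&&\downarrow\\ X(012)\times_{X(12)}X(123)&\longrightarrow&Y(01|2)\times_{Y(1|2)}Y(1|23).\end{array}$$

*Proof.* Let $G=P\Delta^{012}\cup P\Delta^{123}\cup\langle01|23\rangle\subset P\Delta^3$. The last piece meets the union of the first two in $\langle01|2\rangle\cup\langle1|23\rangle$. So the claim is that $Y(P\Delta^3)\to Y(G)$ is an equivalence.

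By the proof of Lemma 3.3, $G$ is the homotopy colimit of its intersections with the seven terms of the zigzag. It suffices to show that $Y$ inverts the inclusion of each intersection into the corresponding term. For $h([3],i)$, both sides arise from their open parts by attaching the same pointed cell along $\langle i|i\rangle$. So we need only consider open parts.

The middle term $\langle 01|23\rangle$ lies in $G$. The first three terms give
$$\langle0|012\rangle\cup\langle0|23\rangle\subset\langle0|0123\rangle,\qquad \langle0|12\rangle\cup\langle0|23\rangle\subset\langle0|123\rangle,$$
$$\langle01|12\rangle\cup\langle01|23\rangle\cup\langle1|123\rangle\subset\langle01|123\rangle.$$
The first two are inverted because row $0$ is Segal.

For the third, let $B=\langle01|12\rangle\cup\langle01|23\rangle$. The inclusion $B\subset\langle01|123\rangle$ is inverted because row $1$ is Segal. The inclusion $B\subset B\cup\langle1|123\rangle$ is a pushout of $\langle1|12\rangle\cup\langle1|23\rangle\subset\langle1|123\rangle$, so it is inverted too. Apply two-out-of-three.

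The last three terms are mirror images of the first three, and use the columns. ∎

**The example.** Let $K(T)$ be the set of pairs $(f,\varepsilon)$ such that:

- $f:T\to[4]$ is monotone, and its image does not contain both $1$ and $4$;
- $\varepsilon\in\{+,-\}$, with $\varepsilon=-$ allowed only if $\{0,2\}\subset f(T)\subset\{0,1,2,3\}$.

Restriction keeps the sign when this is allowed and resets it to $+$ otherwise. This defines a finite simplicial set over $\Delta^4$. It is generated by two tetrahedra $\sigma_\pm$ over $0123$ and one over $0234$.

**$K$ is 3-Segal.** Let $(T,V)$ have an alternating sequence with five terms. As in §5.2, work in the fibres over a fixed $f:T\to[4]$.

If a fibre of $f$ contains a marked element $v$ and an unmarked element, then deleting $v$ never changes the image. All edges in the direction $v$ are bijections, so the cube is cartesian.

Otherwise the five terms have distinct images, so $f$ is onto and the initial vertex of the cube is empty. Some marked $v$ has $f(v)\in\{2,3\}$. The image of $T\setminus v$ still contains $1$ and $4$, so the punctured limit is empty too. Again the cube is cartesian.

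**$K$ is not of the form $SY$.** Suppose $K\simeq SY$ with $Y$ double Segal. Let $\alpha_\pm$ be the face of $\sigma_\pm$ over $023$, and let $\beta$ be the triangle over $234$.

The counit sends the pairs $(\sigma_\pm,\beta)$ to points of
$$Y(012|3)\times_{Y(2|3)}Y(2|34)\ \simeq\ Y(01|3)\times_{Y(1|3)}Y(12|3)\times_{Y(2|3)}Y(2|34).$$
The simplices $\sigma_+$ and $\sigma_-$ have the same faces over $013$ and $123$, so these two points lie in the same component. Restricting, the pairs $(\alpha_\pm,\beta)$ have images in the same component of $Y(02|3)\times_{Y(2|3)}Y(2|34)$.

By Lemma 6.4, one of the pairs $(\alpha_\pm,\beta)$ extends to a 3-simplex if and only if the other does. But the only 3-simplex over $0234$ has face $\alpha_+$, and $\alpha_+\ne\alpha_-$. This is a contradiction. ∎

## 7. The Quillen equivalences

**Corollary 7.1.** *Let $\mathcal M$ be a left proper combinatorial model category. Take the pair of classes in Theorem A(1) or in Theorem B. The injective model structures on $\mathcal M^{\Delta^{op}}$ and $\mathcal M^{\Sigma_r^{op}}$ have left Bousfield localizations whose fibrant objects are the injectively fibrant members of these classes. The pair $(P,S)$ is a Quillen equivalence between these localizations.*

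*Proof.* The injective model structures present the functor $\infty$-categories with values in the presentable $\infty$-category $\mathcal M_\infty$ [L, Proposition 1.3.4.25]. The functor $P$ preserves cofibrations and weak equivalences. So $(P,S)$ is a Quillen pair, and it presents the adjunction studied above.

Each class is defined by requiring a set of natural maps between finite limits to be equivalences. This is locality with respect to a set of maps of presheaves, tensored with a set of generators of $\mathcal M_\infty$. Hence the localizations exist.

By Theorem A(1) or B, $S$ preserves local objects, so the Quillen pair descends to the localizations. By the same theorem, its right derived functor is an equivalence. ∎

For $d=2$ and $r=0$, Corollary 4.2 shows that these model structures have the same cofibrations and fibrant objects as those of [BOORS2]. Thus Corollary 7.1 contains the main theorem of that paper, without its assumptions that $\mathcal M$ is monoidal and that all objects are cofibrant.
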